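\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{{\rm e}}
\begin{document}

\begin{center}
{\Large\bf Minimal Techni-Chiral-Color}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Chiral Color and the electroweak symmetry are broken by a single SU(6) Technicolor force whose fermions cancel the anomalies of three generations. There are 14 Nambu-Goldstone bosons: eleven are eaten, and the others are a Higgs boson and two neutral singlets. Among three-generation models with simple, vector-like, asymptotically free Technicolor, standard condensates and no spectator fermions, this number is proved to be the minimum, and only this model attains it. If the number of generations is left free, requiring one Goldstone Higgs doublet and no other pseudo-Goldstone boson with color or weak isospin forces it to be three. A renormalizable mass sector without sterile scalars is given, and its vacuum is found at tree level.
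\end{abstract}

This letter joins Chiral Color (CC)\cite{fg} to Technicolor (TC)\cite{tc} with as few Nambu-Goldstone bosons (NGB) as three generations permit. The starting point is the Techni-Chiral-Color model of Kephart and La\cite{kl}. In that model the technifermions cancel the anomalies of $\SU(3)_L\times\SU(3)_R$, break it to QCD, and break the electroweak symmetry as well. There are two reasons to look for another realization of this idea.

First, the original model is too large. It needs a fourth generation, which is strongly disfavored by Higgs data\cite{sm4}. It has 32 Weyl doublets of $\SU(2)_\TC$, whereas asymptotic freedom allows at most 21. Its authors count 255 NGB's, and the usual pattern $\SU(32)\to\Sp(32)$ would give 495. They leave two problems open: to reduce the number of pseudo-Nambu-Goldstone bosons (PNGB), and to obtain all fermion masses without sterile scalars.

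Second, a model must now contain a light Higgs boson and a heavy axigluon. The benchmark axigluon is excluded below 6.6 TeV\cite{cms}. In Ref.\cite{kl} the unbroken flavor symmetry makes the octet and singlet decay constants equal at leading order, $F=87$ GeV. Its four techniquark flavors then give an axigluon mass $(g_L^2+g_R^2)^{1/2}F$, which is about 0.2 TeV for equal CC couplings.

Several of the ingredients we need are known. Three-generation CC is usually made anomaly-free by adding spectator quarks\cite{chl,coloron}. Dynamical breaking of $\SU(3)\times\SU(3)$ appears in Refs.\cite{lane,mirror}, and Fuentes-Mart\'in and Lizana\cite{fml} use a strong sector both to break an extended gauge group and to cancel anomalies. The closest construction is that of Fuentes-Mart\'in and Stangl\cite{fms}. To keep the number of PNGB's small, they break $\SU(4)\times\SU(3)'$ with fundamentals of a strong SU(6) and obtain a Goldstone Higgs\cite{kg} from four {\bf 20}'s. This pair of representations is therefore theirs. In their model, however, SU(6) is a choice, spectator fermions cancel the anomalies, and the number of generations is not constrained.

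What we add is that for CC this choice is forced, needs no spectators, and fixes the number of generations. We prove this over all simple TC groups, all technifermion representations and all hypercharges, in a class of models specified below. The classification differs from that of Ferretti and Karateev\cite{fk}, where color is not extended and top partners are required. Unlike the three-generation argument of Ref.\cite{frampton}, it does not enlarge the electroweak group.

The gauge group is $\SU(6)_\TC\times G_W$, where
\begin{equation}
G_W=\SU(3)_L\times\SU(3)_R\times\SU(2)_L\times{\rm U}(1)_Y .
\end{equation}
Color $\SU(3)_{\rm C}$ is the diagonal SU(3), and $Q_{\rm EM}=I_3+Y$. All fermions are written as left-handed Weyl fields. There are three generations of
\begin{align}
&Q:(1,3,1,2,\tfrac16),\quad u^c:(1,1,\bar3,1,-\tfrac23),\quad d^c:(1,1,\bar3,1,\tfrac13),\nonumber\\
&L:(1,1,1,2,-\tfrac12),\quad e^c:(1,1,1,1,1),
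\label{sm}
\end{align}
and one copy of the technifermions
\begin{align}
&T:(6,\bar3,1,1,-\tfrac16),\qquad T^c:(\bar6,1,3,1,\tfrac16),\nonumber\\
&\Psi:(20,1,1,2,0)+(20,1,1,1,\tfrac12)+(20,1,1,1,-\tfrac12).
\label{model}
\end{align}
The {\bf 20} is the pseudoreal three-index antisymmetric tensor. We write $\ell$ for the Dynkin index, with $\ell({\bf 6})=1/2$ and $\ell({\bf 20})=3$.

The CC anomalies cancel between quarks and techniquarks:
\begin{align}
\SU(3)_L^3&:\ 3\cdot2-6=0, & \SU(3)_L^2Y&:\ 3\cdot2\cdot\tfrac16-6\cdot\tfrac16=0,\nonumber\\
\SU(3)_R^3&:\ -3\cdot2+6=0, & \SU(3)_R^2Y&:\ 3(-\tfrac23+\tfrac13)+6\cdot\tfrac16=0.
\end{align}
The other triangles involve only $\SU(6)_\TC\times\SU(2)_L\times{\rm U}(1)_Y$ and gravity. They vanish because Eq.(\ref{model}) is self-conjugate under this group and Eq.(\ref{sm}) has Standard Model (SM) charges. There are $12+20$ weak doublets, so Witten's anomaly\cite{witten}, which forbids an odd number, is absent.

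The TC force is asymptotically free, with $b_0=22-\frac23(3+12)=12$. The two-loop coefficient is $b_1=-71/2$, so the two-loop beta function has no zero below $\alpha_\TC\simeq4.2$. This is more than ten times the ladder estimate $\pi/3C_2$ of the critical coupling for either representation. We take it as a reason to assume confinement, by which we mean that the massless states of the TC sector are infrared-free particles created by local TC-singlet operators.

The condensates then follow from standard arguments. With $G_W$ switched off, the flavor symmetry is $\SU(3)\times\SU(3)\times\SU(4)\times{\rm U}(1)_V\times{\rm U}(1)_A$. Under the anomaly-free ${\rm U}(1)_A$, the fields $T$ and $T^c$ have charge 2 and $\Psi$ has charge $-1/2$. A vector-like gauge theory at zero vacuum angle does not break the flavor symmetries respected by positive fermion masses\cite{vw}. Taking the massless limit, $\SU(3)_V\times\Sp(4)\times{\rm U}(1)_V$ is unbroken. The other generators form an octet, a quintet and a singlet of this subgroup. These are inequivalent irreducible representations, so any larger unbroken algebra contains one of them entirely. It would then have a nonzero $\SU(3)^3$, $\SU(4)^3$ or $\Sp(4)^2{\rm U}(1)_A$ anomaly, respectively, which requires massless fermions\cite{thooft}. But $-1\in\SU(6)_\TC$ acts as $-1$ on every technifermion, so all TC-singlet operators of this sector are bosonic, as also noted in Ref.\cite{fms}. Hence all these generators are broken, and the number of NGB's is
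\begin{equation}
N_G=8+5+1=14 .
\end{equation}
The octet is eaten by the axigluons. The quintet of $\SU(4)/\Sp(4)$ is a Higgs doublet with custodial symmetry, plus a singlet.

To show that this cannot be improved, we replace SU(6) by any simple group $G_\TC$ and take $n_g\ge1$ generations. We write the technifermions as $\bigoplus_R R\otimes V_R$. Here $R$ runs over nontrivial irreducible representations of $G_\TC$, and $V_R$ is any representation of $G_W$, with arbitrary real hypercharges. The class of models is defined by four conditions.
\begin{enumerate}
\item[(i)] The only TC-singlet fermions charged under $G_W$ are $n_g$ copies of Eq.(\ref{sm}). All gauge anomalies cancel, including Witten's.
\item[(ii)] TC is vector-like: $\dim V_R=\dim V_{\bar R}$, and $\dim V_R$ is even for pseudoreal $R$. It is also asymptotically free:
\begin{equation}
\sum_R\ell(R)\dim V_R<\tfrac{11}{2}\,\ell({\rm adjoint}).
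\label{af}
\end{equation}
\item[(iii)] All technifermions condense in the standard pattern\cite{align}. That is, each vacuum gives a nondegenerate pairing of $V_R$ with $V_{\bar R}$, symmetric for real $R$ and antisymmetric for pseudoreal $R$, which breaks the flavor group to its vector subgroup.
\item[(iv)] One of these vacua leaves unbroken exactly the generators of $\SU(3)_{\rm C}\times{\rm U}(1)_{\rm EM}$ in $G_W$.
\end{enumerate}
Elementary scalars are not counted in $N_G$, and technicolored scalars could only tighten Eq.(\ref{af}). We say that a model has a Goldstone Higgs if another of its vacua breaks $G_W$ exactly to the SM group, and the NGB's there include a colorless weak doublet with $Y=1/2$. Our main results are the following.

\noindent
(A) {\it For $n_g=3$ every model has $N_G\ge14$. Equality holds only for the model of Eq.(\ref{model}), up to conjugation of\/ {\rm SU(6)}. The absence of colored PNGB's alone already forces $G_\TC=\SU(6)$.}

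\noindent
(B) {\it Let $n_g$ be arbitrary, and suppose there is a Goldstone Higgs. If the eaten octet and one Higgs doublet are the only NGB's with color or weak isospin, then $n_g=3$, $G_\TC=\SU(6)$, and the technifermions with color or weak isospin are those of Eq.(\ref{model}). Otherwise $N_G\ge17$.}

\noindent
Notice that (A) does not assume a Higgs doublet, and (B) does not assume three generations. In the minimal model each implies the other.

For the proof we group the technifermions into blocks, one for each real or pseudoreal $R$ and one for each complex pair $R,\bar R$. Let $n=\dim V_R$. A block has $p$ NGB's, which transform under the unbroken group as follows:
\begin{center}
\begin{tabular}{lllll}
\hline
$R$ & NGB's & $p$ & values of $p$ & $\kappa$\\
\hline
complex & $V_R\otimes\overline{V_R}-1$ & $n^2-1$ & $0,3,8,15,24,\dots$ & $2n$\\
real & ${\rm Sym}^2V_R-1$ & $(n-1)(n+2)/2$ & $0,2,5,9,14,20,\dots$ & $n+2$\\
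pseudoreal & $\Lambda^2V_R-1$ & $(n+1)(n-2)/2$ & $0,5,14,27,\dots$ & $n-2$\\
\hline
\end{tabular}
\end{center}
The last column means that if $V_R$ has index $t$ under an unbroken simple group, then the complexified NGB's have index $\kappa t$. Each block also breaks an axial U(1), and one combination of these has a TC anomaly. Thus
\begin{equation}
N_G=\sum_{\rm blocks}(p+1)-1 .
\label{count}
\end{equation}

In the vacuum of (iv) some block must break $Y$. A block of weak singlets cannot do so, since $Y=Q_{\rm EM}$ on it. The pairing conserves $Q_{\rm EM}$ and is nondegenerate, so $\tr\,Y=\tr\,Q_{\rm EM}=0$ on every block. If $V_R$ and $V_{\bar R}$ are both irreducible under $\SU(2)_L$, then $Y$ takes opposite constant values on them and is again conserved. Hence a block that breaks $Y$ carries weak isospin, and it is complex with $n\ge2$, real with $n\ge3$, or pseudoreal with $n\ge4$. In particular it has $p\ge3$. In the complex case with $n=2$ and the real case with $n=3$, its flavors are exactly one weak doublet together with singlets.

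Some block must also be colored, in order to break CC. If it is real or pseudoreal, $V_R$ is a nontrivial self-conjugate representation of $\SU(3)_{\rm C}$. Then $n\ge6$ and $t\ge1$, so $p\ge14$ and $\kappa t\ge4$. If it is complex with $n\ge4$, then $p\ge15$ and $\kappa t\ge4$. The only other case is a complex block with $n=3$, for which $p=8$ and $\kappa t=3$. We call this a triplet block. The eaten octet has index 3, so there are no colored PNGB's if and only if there is just one colored block and it is a triplet block.

This is automatically so when $N_G\le16$. Indeed, a colored block that also carries weak isospin has $n\ge5$ if it is complex and $n\ge8$ otherwise, so that $p\ge24$.\footnote{Eliminating colorless technifermions, as suggested in Ref.\cite{kl}, therefore cannot give fewer than 24 NGB's in this class.} The block that breaks $Y$ is thus colorless. Any colored block other than a triplet block would then give $N_G\ge14+3+1$, and two triplet blocks would give more.

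Suppose, then, that a triplet block is the only colored block. Its $V_R$ and $V_{\bar R}$ are conjugate color triplets and weak singlets, with hypercharges $y$ and $-y$. A three-dimensional representation of $\SU(3)_L\times\SU(3)_R$ feels only one factor. The two spaces must feel different factors, or CC would be unbroken. We name $R$ so that $V_R$ feels $\SU(3)_L$. Cancellation of the $\SU(3)_L^3$ and $\SU(3)_L^2Y$ anomalies then requires
\begin{equation}
V_R=(\bar3,1,1,y),\qquad \dim R=2n_g,\qquad y=-\tfrac16 .
\label{dim}
\end{equation}

We also need some standard group theory\cite{slansky}. Complex representations exist only for $\SU(N)$ with $N\ge3$, ${\rm Spin}(4k+2)$ with $k\ge2$, and $E_6$. The index increases with every Dynkin label, since both the dimension and the Casimir do. Up to conjugation, the nontrivial irreducible representations of SU(6) with $\ell<33/2$ are
\begin{equation}
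{\bf 6},\ {\bf 15},\ {\bf 20},\ {\bf 21},\ {\bf 35},\qquad \ell=\tfrac12,\ 2,\ 3,\ 4,\ 6 .
\label{list}
\end{equation}
The {\bf 20} is pseudoreal, the {\bf 35} is real, and the others are complex.

We can now prove (A). Assume there are no colored PNGB's, as is the case if $N_G\le14$. By Eq.(\ref{dim}), $R$ is complex of dimension six, so it is the sextet of SU(3) or the fundamental of SU(6). For SU(3) the triplet block contributes $6\cdot\frac52=15$ to Eq.(\ref{af}), whose right side is $33/2$. The block that breaks $Y$ contains at least three Weyl multiplets and adds at least $3/2$, which is too much. Therefore $G_\TC=\SU(6)$. The other blocks then contribute less than 30, so the one that breaks $Y$ has $\ell<10$ and appears in Eq.(\ref{list}).

If $N_G\le14$, the colorless blocks obey $\sum(p+1)\le6$. The block that breaks $Y$ is then the {\bf 15} or {\bf 21} with $n=2$, the {\bf 35} with $n=3$, or the {\bf 20} with $n=4$. Except in the last case it contains an odd number of weak doublets, namely 15, 21 or 35. All further blocks have $p\le1$, hence $p=0$. Such a block carries weak isospin only if it is a pseudoreal doublet, and pseudoreal representations have even dimension. The quarks and leptons supply twelve doublets. The total is odd, so Witten's anomaly excludes these cases. We are left with four {\bf 20}'s. This gives $N_G=14$ and leaves no room for another block.

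It remains to find the electroweak charges of the {\bf 20}'s. Since they break $Y$, their weak isospin content is $3+1$, $2+2$ or $2+1+1$. Both $\tr\,Y$ and the $\SU(2)_L^2Y$ anomaly must vanish within the block. For $3+1$ this sets all hypercharges to zero, so $Y$ is unbroken. For $2+2$ the hypercharges are $\pm y'$. By antisymmetry, a $Y$-violating entry of the pairing must join the two components of one doublet. Their electric charges add up to $\pm2y'$, so $y'=0$ and $Y$ is unbroken after all. For $2+1+1$ the doublet has $Y=0$ and the singlets have $\pm y'$. To break $Y$, a singlet must pair with a component of the doublet, whose charge is $\pm1/2$. So $|y'|=1/2$, which gives Eq.(\ref{model}) and proves (A).

For (B) we work in the vacuum that preserves the SM group. As before there is one triplet block, obeying Eq.(\ref{dim}). The total weak index of the NGB's is 1, from the doublet and its conjugate. A block with weak isospin has $n\ge2$ and $t\ge1/2$. By the table, it gives $\kappa t\ge2$ unless it is pseudoreal with $n=2$, where $\kappa=0$, or pseudoreal with $n=4$ and $t=1/2$. So there is exactly one block of the last kind, with content $2+1+1$. Its doublet pairs with itself and has $Y=0$. The Higgs hypercharge then fixes $Y=\pm1/2$ for the singlets.

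Thus $G_\TC$ has both a complex and a pseudoreal representation. A self-conjugate irreducible representation with Dynkin labels $a_j$ is pseudoreal if and only if $\sum_jc_ja_j$ is odd, where $c_j$ are the coefficients of the sum of the positive coroots in the basis of simple coroots\cite{bourbaki}. For $E_6$ these are $16,22,30,42,30,16$, all even. For ${\rm Spin}(2l)$ with $l$ odd, $c_j=j(2l-j-1)$ is even for $j\le l-2$, while the two spinor nodes have equal coefficients and, by self-conjugacy, equal labels. So these groups have no pseudoreal representations. For $\SU(N)$ we have $c_j=j(N-j)$ and $a_j=a_{N-j}$, and the sum is odd only if $N/2$ and $a_{N/2}$ are both odd integers. The index is then at least that of the antisymmetric tensor of rank $N/2$, and Eq.(\ref{af}) requires
\begin{equation}
4\cdot\frac12\binom{N-2}{N/2-1}<\frac{11N}{2}.
\end{equation}
For $N\ge10$ the left side is at least $(N-2)(N-3)$, which exceeds $11N/2$. Hence $N=6$. By Eqs.(\ref{af}) and (\ref{list}), the {\bf 20} is the only pseudoreal block that can occur, even with $n=2$. For the triplet block we now have $12+6\,\ell(R)<33$, so that
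\begin{equation}
\dim R=6\ \ {\rm or}\ \ 15 .
\label{six}
\end{equation}
Since $\dim R=2n_g$ is even, $R$ is the fundamental and $n_g=3$.

Finally, let a model with a Goldstone Higgs have $N_G\le16$. It has no colored PNGB's. The Higgs lies in a colorless block with $4\le p\le7$, so $p=5$. This block is not real with $n=3$, because a three-dimensional orthogonal representation of $\SU(2)_L$ has integer isospin. It is therefore pseudoreal with $n=4$, and its NGB's are the doublet and one singlet. By Eq.(\ref{count}) all other colorless blocks have $p=0$. So the first case of (B) applies, and the proof is complete.

The bound 17 is attained for every $n_g\ge4$. Take $\SU(2n_g)$ with a fundamental triplet block, and add three Dirac flavors of the two-index antisymmetric tensor, forming a weak doublet with $Y=0$ and a singlet with $Y=1/2$. The Goldstone Higgs cannot be dropped from (B). For $n_g=4$, an SU(8) triplet block and a conventional technidoublet in the {\bf 28} give $N_G=12$, with no Higgs doublet among the NGB's.

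The proof of (B) also explains why color should be chiral. Equation (\ref{six}) did not use the quark charges. Suppose we let each quark multiplet choose either SU(3), with $n_Q$, $n_u$ and $n_d$ copies of $Q$, $u^c$ and $d^c$ choosing $\SU(3)_L$. The cubic anomaly then gives
\begin{equation}
\dim R=|2n_Q-n_u-n_d|\le2n_g .
\end{equation}
So at least three generations are needed for any assignment. With exactly three, $(n_Q,n_u,n_d)$ must be $(3,0,0)$ or $(0,3,3)$. This is Eq.(\ref{sm}), up to exchanging the two SU(3)'s. A flavor-universal axigluon is therefore a prediction.

We now return to the model and generate the fermion masses. We use scalars with positive squared masses, whose expectation values are induced by the condensates\cite{btc}. The electroweak part follows the partially composite Higgs of Galloway, Kagan and Martin\cite{gkm}. The quarks need Higgs doublets charged under CC\cite{fg}, and linking such doublets by cubic couplings was suggested in Ref.\cite{chl}. The scalars are
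\begin{equation}
\sigma:(1,\bar3,3,1,0),\qquad \phi:(1,1,1,2,\tfrac12),\qquad H_{u,d}:(1,\bar3,3,2,\pm\tfrac12).
\end{equation}
None is sterile. Both CC factors remain asymptotically free, with $b_0=11-4-\frac52=\frac92$. The Yukawa couplings are
\begin{align}
-{\cal L}_Y={}&Q\lambda_uH_uu^c+Q\lambda_dH_dd^c+L\lambda_e\tilde\phi\,e^c+\lambda_TT\sigma^*T^c\nonumber\\
&+\tfrac12\Psi^T(m\Gamma_5+\lambda_\Psi\phi_a\Gamma_a)\Psi+{\rm h.c.}
\end{align}
Here $\tilde\phi=i\tau_2\phi^*$, and $\phi_a$ ($a=1,\dots,4$) are the real components of $\phi$, with $|\phi|^2=\frac12\phi_a\phi_a$. The antisymmetric matrices $\Gamma_1,\dots,\Gamma_6$ form the vector of $\SU(4)\simeq{\rm Spin}(6)$, with the electroweak group acting on the first four. We choose the renormalizable potential
\begin{equation}
{\cal V}_0=M_\sigma^2|\sigma|^2+M^2|\phi|^2+M_u^2|H_u-\xi_u\sigma\phi|^2+M_d^2|H_d-\xi_d\sigma\tilde\phi|^2 .
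\label{v0}
\end{equation}
Its only minimum is the origin, so nothing is broken without TC. We set the TC vacuum angle to zero and take all parameters positive, except for the complex matrices $\lambda_{u,d,e}$.

The condensates are $\langle TT^c\rangle\propto\e^{4i\alpha}U$ with $U\in\SU(3)$, and $\langle\Psi^T\Gamma_A\Psi\rangle\propto\e^{-i\alpha}\Sigma_A$ with $\Sigma$ a real unit six-vector. The angle $\alpha$ is the NGB of ${\rm U}(1)_A$, and $(\alpha,\Sigma)$ is identified with $(\alpha+\pi,-\Sigma)$. To leading order in derivatives and technifermion masses, the symmetries fix the effective lagrangian:
\begin{align}
{\cal L}={}&\frac{F^2}{4}\tr|D_\mu U|^2+\frac{f^2}{2}(D_\mu\Sigma)^2+\frac{F_\alpha^2}{2}(\partial_\mu\alpha)^2-{\cal V},\nonumber\\
{\cal V}={}&{\cal V}_0-2\lambda_TB_T\,{\rm Re}\big(\e^{4i\alpha}\tr\,\sigma^\dagger U\big)-B_\Psi\cos\alpha\,(m\Sigma_5+\lambda_\Psi\phi_a\Sigma_a).
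\end{align}
Canonical kinetic terms for the scalars are understood, and $B_T,B_\Psi>0$ measure the condensates. We trade $\lambda_T$, $\lambda_\Psi$ and $m$ for
\begin{equation}
s=\frac{\lambda_TB_T}{M_\sigma^2},\qquad r=\frac{\lambda_\Psi B_\Psi}{M^2f},\qquad \cos\theta=\frac{mB_\Psi}{K},\qquad K\equiv r^2M^2f^2,
\end{equation}
where we choose $mB_\Psi<K$. Completing squares and using $\Sigma_a\Sigma_a=1-\Sigma_5^2-\Sigma_6^2$, we find, up to a constant,
\begin{align}
{\cal V}={}&M_\sigma^2|\sigma-s\,\e^{4i\alpha}U|^2+\frac{M^2}{2}\sum_a(\phi_a-rf\Sigma_a\cos\alpha)^2\nonumber\\
&+M_u^2|H_u-\xi_u\sigma\phi|^2+M_d^2|H_d-\xi_d\sigma\tilde\phi|^2\nonumber\\
&+\frac K2\Big[(\Sigma_5\cos\alpha-\cos\theta)^2+\Sigma_6^2\cos^2\alpha+\sin^2\alpha\Big].
\label{squares}
\end{align}

All the squares can vanish together, so the global minima can be read off. The last line gives $\alpha=0$, $\Sigma_6=0$ and $\Sigma_5=\cos\theta$. The other terms then determine the elementary fields. What remains free is $U$ and the direction of $\Sigma_a$. These form a single gauge orbit $\SU(3)\times S^3$, with $\SU(3)_{\rm C}\times{\rm U}(1)_{\rm EM}$ unbroken. Moreover, Eq.(\ref{squares}) is a sum of squares of $94+3$ real functions of $94+14$ real fields. Their differentials are independent at the minimum: the first 94 are triangular in the elementary fields, and the last three depend only on $(\Sigma,\alpha)$ and are independent for $\sin\theta\ne0$. So the eleven eaten modes are the only zero modes. Every physical scalar has a positive squared mass, and no massless techniaxion is left.

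With $r_{u,d}=\sqrt3\,\xi_{u,d}\,s$, the canonically normalized colorless doublets have expectation values $f\sin\theta$, $v_\phi=rf\sin\theta$ and $v_{u,d}=r_{u,d}v_\phi$. The kinetic terms give the weak scale and the axigluon mass,
\begin{align}
v^2&=Zf^2\sin^2\theta,\qquad Z=1+r^2(1+r_u^2+r_d^2),\\
m_{g_A}^2&=(g_L^2+g_R^2)\left(\frac{F^2}{4}+s^2+\frac{v_u^2+v_d^2}{6}\right).
\end{align}
The axigluon stays heavy as $\theta\to0$, while the weak bosons become light.

The Higgs boson $h$ becomes light with them. For small $\theta$ it is the fluctuation $\Sigma_5=\cos(\theta+\delta)$, with the elementary fields following so that the other squares stay zero. To leading order its kinetic term is $\frac12Zf^2(\partial\delta)^2$ and its potential is $\frac12K\sin^2\theta\,\delta^2$. The singlet $\eta=f\Sigma_6$ does not mix. Hence
\begin{equation}
m_\eta=rM,\qquad m_h=\frac{m_\eta}{Zf}\,v\,\big[1+O(\theta^2)\big].
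\end{equation}
Along this fluctuation the $W$, $Z$ and fermion masses are all proportional to $\sin(\theta+\delta)$. The couplings of $h$ to these particles therefore equal the SM ones up to $O(\theta^2)$.

The fermion mass matrices are
\begin{equation}
{\cal M}_u=\frac{\lambda_uv_u}{\sqrt6},\qquad {\cal M}_d=\frac{\lambda_dv_d}{\sqrt6},\qquad {\cal M}_e=\frac{\lambda_ev_\phi}{\sqrt2}.
\end{equation}
They are arbitrary complex matrices, so they accommodate the observed masses, the CKM angles and the CP phase. Gauge-singlet neutrinos can be coupled to $\phi$ without changing any anomaly. Gauge invariance alone allows each type of charged fermion to couple to just one scalar multiplet, which is the Glashow-Weinberg condition\cite{gw}. The axigluon couplings are universal. So there are no flavor changing neutral currents at tree level.

As an illustration, take $g_L=g_R=\sqrt2g_s$ with $g_s\simeq0.95$, and $F=s=M_\sigma=M_u=M_d=5$ TeV. The ratio $f/F$ is fixed by the strong dynamics but is not known, and we use $f=10$ TeV. Choose $r^2=1/3$, $r_u=2$ and $r_d=1$, so that $Z=3$ and $v_u=2v/3$. Then $v=246$ GeV and $m_h=125$ GeV are obtained for $\sin\theta\simeq0.014$ and $M\simeq26$ TeV. We find $m_{g_A}\simeq11$ TeV, above the resonance limit\cite{cms}, and $m_\eta\simeq15$ TeV. A running top mass of about 135 GeV at this scale needs a Yukawa coupling close to 2.

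Since only doublets break the electroweak symmetry, $\rho=1$ at this order. The TC contribution to the $S$ parameter is suppressed by $\sin^2\theta$\cite{gkm}, which is $2\times10^{-4}$ in the example. The characteristic signal is a flavor-universal axigluon accompanied by neither spectator quarks nor colored PNGB's.

There are also no fractionally charged technihadrons. The product of the color center element $\e^{2\pi i/3}$ with $\e^{2\pi iQ_{\rm EM}}$ acts as $-1$ on every field of Eq.(\ref{model}) and as $+1$ on all other fields. It thus coincides with $-1\in\SU(6)_\TC$, so every state neutral under both color and TC has integer charge.

The model has shortcomings. Statements (A) and (B) are exact within the class (i)--(iv), but they do not cover chiral or product TC groups, and confinement is assumed. The mass sector is an existence argument at tree level, with many elementary scalars and the special potential of Eq.(\ref{v0}). It does not explain the flavor hierarchy, and we have made no global fit to data. The weak scale needs a tuning of $m$ of order $\theta^2$, to be readjusted when loops are included. The strong CP problem remains. Finally, the lightest technihadron that is odd under $\Psi\to-\Psi$, such as $\Psi TTT$, is stable, so a low reheating temperature or an additional decay interaction may be needed.

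\end{document}
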